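\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\exc}{exc}
\newcommand{\dg}{^\circ}

\title{On saturated point sets without convex $n$-gons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planar point set in general position is \emph{$n$-gon-free} if no $n$ of its points are in convex position. It is \emph{saturated} if no larger $n$-gon-free set contains it. Dam\'asdi et al.~(2021) asked how small a saturated set can be, and in particular whether its size can be polynomial in $n$. The best known lower bound was $2n-4$, and the best known upper bound, due to Dam\'asdi, Dong, Scheucher and Zeng (2024), was $\frac78\cdot2^{n-2}$.

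We show that the answer is linear in $n$. For every $n\ge7$ we construct a saturated set of at most $5n-5$ points, and we prove that every saturated set has at least $3n-O(\sqrt n)$ points.
\end{abstract}

\section{Introduction}

\textbf{The Erd\H{o}s--Szekeres problem.} A set of points in the plane, no three on a line, is called \emph{$n$-gon-free} if it does not contain $n$ points in convex position. Erd\H{o}s and Szekeres proved that the size of such a set is bounded in terms of $n$~\cite{ES35}, and constructed an example with $2^{n-2}$ points~\cite{ES61}, which is conjectured to be the largest possible. Suk~\cite{Suk} proved the upper bound $2^{n+o(n)}$, and a recent preprint of Hu, Shao and Shen~\cite{HSS} gives $2^{n+O(n^{1/3})}$.

\medskip\noindent\textbf{Saturation in Ramsey-type settings.} An extremal problem asks for the largest structure avoiding a given configuration. The corresponding \emph{saturation problem}, which goes back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}, asks for the smallest such structure that cannot be extended. Dam\'asdi, Keszegh, Malec, Tompkins, Wang and Zamora~\cite{DKMTWZ} brought this question to Ramsey theory, where the two problems often have the same answer. This is the case for monotone subsequences and for chains and antichains in posets~\cite{DKMTWZ}. It is also the case for monotone paths in ordered hypergraphs~\cite{DDSZ}, which are the abstract counterpart of convex chains.

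\medskip\noindent\textbf{Saturated sets for convex polygons.} An $n$-gon-free set $P$ is \emph{saturated} if $P\cup\{x\}$ contains $n$ points in convex position whenever $x\notin P$ and $P\cup\{x\}$ is in general position. Let $\sat(n)$ be the minimum size of a saturated set.

\begin{problem}[\cite{DKMTWZ}]\label{prob}
Determine $\sat(n)$. In particular, is it bounded by a polynomial in $n$?
\end{problem}

The best previous bounds that we are aware of are the following.

\begin{theorem}[\cite{DKMTWZ,DDSZ}]
For $n\ge7$, we have $2n-4\le\sat(n)\le\frac78\cdot2^{n-2}$.
\end{theorem}

The lower bound, from~\cite{DKMTWZ}, is the exact answer to the \emph{semisaturation} problem, in which every added point has to create a new convex $n$-gon but $P$ need not be $n$-gon-free. The upper bound was obtained by Dam\'asdi, Dong, Scheucher and Zeng~\cite{DDSZ}, by replacing parts of the Erd\H{o}s--Szekeres construction with smaller ones.

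\medskip\noindent\textbf{Frames and pockets.} Our use of a frame is loosely inspired by the work of Garber, Keller, Nissenbaum and Aviram~\cite{GKNA}, who found saturated triangulation-free convex geometric graphs with only $O(n\log n)$ edges. Their construction has two layers. The first is a frame of four blocks that interact in an all-or-nothing way, so that any new edge outside two pockets completes a triangulation. The second consists of smaller saturated graphs nested in these pockets.

We use an analogue of the first layer for point sets. Our frame has five blocks, and any new point outside five small pockets completes a convex $n$-gon. In~\cite{GKNA} each pocket holds a half-sized copy of the original problem, which leads to the factor $\log n$. Here we arrange the blocks cyclically, so that each pocket is controlled by two other blocks from two different directions. This forces the contents of a pocket to be in convex position, which bounds their size directly.

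\medskip\noindent\textbf{Our results.} The first main result lowers the upper bound from exponential to linear.

\begin{theorem}\label{thm:upper}
For every $n\ge7$ there is an $n$-gon-free set $F$ of $5n-15$ points such that every $n$-gon-free set containing $F$ has at most $5n-5$ points. Consequently, $\sat(n)\le5n-5$.
\end{theorem}

In other words, however one tries to extend $F$, the process stops after at most ten points.

The second main result shows that saturation is more expensive than semisaturation.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that $\sat(n)\ge3n-C\sqrt n$ for all $n\ge3$.
\end{theorem}

Together, the two theorems settle the order of magnitude in Problem~\ref{prob}.

\begin{corollary}
$\sat(n)=\Theta(n)$.
\end{corollary}

The gap between the constants $3$ and $5$ remains open.

\begin{remark}
Placing tiny flat clusters at the points of a small configuration is a device of Erd\H{o}s and Szekeres~\cite{ES61}. A pinwheel of four nearly straight arcs was used by Subercaseaux, Mackey, Heule and Martins~\cite{SMHM} to construct sets with few convex pentagons. The counting in Section~\ref{sec:four} adapts the idea behind Hajnal's lemma~\cite{Hajnal} on the union and the intersection of maximum cliques. Our proofs do not rely on the results of these papers.
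\end{remark}

Section~\ref{sec:prelim} collects notation and elementary facts. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. These two sections are independent of each other.

\section{Preliminaries and notation}\label{sec:prelim}

All finite point sets below are in general position, and a convex polygon is identified with its vertex set.

\medskip\noindent\textbf{Directions.} The \emph{direction} of $pq$ is the argument of $q-p$, taken modulo $2\pi$. The words \emph{left of $pq$} and \emph{right of $pq$} refer to the open sides of the line directed from $p$ to $q$. We use the standard fact that a closed polygonal line which turns left at every vertex, with total turning $2\pi$, bounds a convex polygon.

\medskip\noindent\textbf{Chains.} Let $J$ be an open interval of length at most $\pi$. A \emph{$J$-chain}, or simply a \emph{chain}, is a sequence of points $p_1,\dots,p_k$ whose edges $p_ip_{i+1}$ have strictly increasing directions in $J$. Its \emph{chords} are the directed segments $p_ip_l$ with $i<l$. The direction of $p_ip_l$ lies between those of $p_ip_{i+1}$ and $p_{l-1}p_l$, so every subsequence of a $J$-chain is a $J$-chain. A chain lists points in convex position in counterclockwise order. This is also the order of their projections on the middle direction of $J$.

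\medskip\noindent\textbf{Spikes.} Let $e$ be an edge of a convex polygon $K$. The \emph{spike} of $K$ over $e$ is the set of points lying strictly on the outer side of $e$ and strictly on the inner side of all other edges. It is convex, and it consists of the points that can be inserted between the ends of $e$ to give a larger convex polygon.

\begin{observation}\label{obs:cone}
If $p,q,r$ is a chain and $x$ is right of both $pq$ and $qr$, then $q$ lies inside the triangle $prx$.
\end{observation}
\begin{proof}
The vector $x-q$ is a positive combination of $q-p$ and $q-r$.
\end{proof}

\begin{observation}\label{obs:complete}
Let $p,q,x$ lie in the same spike of $K$. Then $K\cup\{p,q,x\}$ is in convex position in each of the following cases:
\begin{itemize}
\item[(a)] $K$ and $x$ are on the same side of the line $pq$, and $x\notin\conv(K\cup\{p,q\})$;
\item[(b)] $K$ lies inside the convex angle bounded by the rays from $x$ through $p$ and through $q$.
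\end{itemize}
\end{observation}
\begin{proof}
All edges of $K$ but one are edges of the convex hull of $K\cup\{p,q,x\}$, so all points of $K$ are vertices of this hull. In case (a), $pq$ is an edge of the hull and $x$ is a vertex. In case (b), both $xp$ and $xq$ are edges of the hull.
\end{proof}

\begin{observation}\label{obs:two}
If $J$ and $J'$ are disjoint modulo $2\pi$, then a $J$-chain and a $J'$-chain have at most two common points.
\end{observation}
\begin{proof}
Three common points would span a triangle. Of its three counterclockwise sides, two would have directions in $J$ and two in $J'$.
\end{proof}

\section{Saturated sets of linear size}\label{sec:upper}

This section is devoted to Theorem~\ref{thm:upper}. We define the frame in Section~\ref{sec:frame}, show in Section~\ref{sec:outside} that it can be extended only inside its pockets, and treat the pockets in Section~\ref{sec:inside}. Throughout the section $n\ge7$, angles are in degrees, and indices of blocks are taken modulo $5$.

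\subsection{The building blocks}\label{sec:frame}

Let $\rho$ be the rotation by $72\dg$ about the origin $O$, and let $y_j=\rho^j(1,0)$. The \emph{$j$-bearing} of a point $x\ne y_j$ is the direction of $y_jx$ minus $j\cdot72\dg$. Thus the $j$-bearings of $y_{j+1},y_{j+2},O,y_{j+3},y_{j+4}$ are
\[
126\dg,\quad162\dg,\quad180\dg,\quad198\dg,\quad234\dg .
\]
We choose positive numbers $\delta,\eta,\varepsilon$ in this order, each sufficiently small with respect to the previous ones, and put $\sigma=162\dg-\delta$. The \emph{pocket} $\Pi_j$ is the closed disc of radius $\eta$ about $y_j$.

Let $u_0$ be the point at distance $\varepsilon$ from $y_0$ with $0$-bearing $\sigma$. Let $b_1,\dots,b_{n-4}$ be a $(9\dg-\varepsilon,9\dg+\varepsilon)$-chain within distance $\varepsilon^2$ of $y_0$. Each segment $u_0b_i$ has direction $-18\dg-\delta+O(\varepsilon)$, so
\[
K_0=(u_0,b_1,\dots,b_{n-4})
\]
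is a chain of $n-3$ points. Put $K_j=\rho^jK_0$ and $u_j=\rho^ju_0$. The sets $K_j$ are the \emph{blocks}, and their union $F$ is the \emph{frame} (see Figure~\ref{fig}).

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=2]
\foreach \k in {0,...,4}{
\begin{scope}[rotate=72*\k]
\draw[gray] (0:1)--(72:1);
\draw[gray,dotted] (0:1)--(144:1);
\draw[dashed] (1,0) circle (0.33);
\draw[thick] (0.76,0.11)--(0.92,-0.005)--(1,-0.005)--(1.08,0.02);
\fill (0.76,0.11) circle (0.016) (0.92,-0.005) circle (0.016)
      (1,-0.005) circle (0.016) (1.08,0.02) circle (0.016);
\node at (1.5,0) {$K_{\k}$};
\end{scope}}
\end{tikzpicture}
\caption{The frame for $n=7$, not to scale. The pockets are dashed, and $u_j$ is the point of $K_j$ closest to the center.}\label{fig}
\end{figure}

Each block determines three regions.
\begin{itemize}
\item $S_j$ is the set of points that are left of all chords of $K_j$. It is the spike of $K_j$ over the edge joining its last point to $u_j$.
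\item $T_j$ is the spike of $K_j$ over its first edge. Its points are right of all chords that start at $u_j$.
\item $R_j$ is the set of points that are right of all chords of $K_j$.
\end{itemize}
As $\varepsilon\to0$, the lines spanned by $K_0$ tend to the two lines through $y_0$ with directions $9\dg$ and $\sigma-180\dg$. Hence, if $|x-y_j|\ge\eta$, then
\begin{equation}\label{eq:bearing}
x\in
\begin{cases}
S_j&\text{when its $j$-bearing is in }[9\dg+\eta,\ \sigma-\eta],\\
T_j&\text{when its $j$-bearing is in }[\sigma+\eta,\ 189\dg-\eta],\\
R_j&\text{when its $j$-bearing is in }[190\dg,\ 340\dg].
\end{cases}
\end{equation}
Since $\eta$ is small with respect to $\delta$, it follows that
\begin{equation}\label{eq:pockets}
\Pi_{j+1}\subset S_j,\qquad\Pi_{j+2}\subset T_j,\qquad\Pi_{j+3}\cup\Pi_{j+4}\subset R_j .
\end{equation}
In particular, a line through two points of one block misses the other blocks. No line meets three pockets, so $F$ is in general position.

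\begin{proposition}\label{prop:free}
The frame $F$ is $n$-gon-free.
\end{proposition}
\begin{proof}
Let $Q\subset F$ be in convex position. The line through two points of $Q\cap K_j$ cannot separate two points of $Q\setminus K_j$. Indeed, the two segments would then cross, whereas a segment with ends in the other blocks misses $\Pi_j$. By \eqref{eq:pockets}, this gives two rules:
\begin{itemize}
\item[(i)] If $|Q\cap K_j|\ge2$, then $Q$ misses $K_{j+1}$ or misses $K_{j+3}\cup K_{j+4}$.
\item[(ii)] If $|Q\cap K_j|\ge2$ and $u_j\in Q$, then $Q$ misses $K_{j+1}$ or misses $K_{j+2}$.
\end{itemize}

Suppose first that $Q$ has at most two points in each block. If $|Q|\ge7$, then $Q$ meets at least four blocks and has two points in at least two of them. By (i) it misses the successors of these two blocks, a contradiction. So $|Q|\le6<n$.

Otherwise we may assume that $|Q\cap K_0|\ge3$. By Observation~\ref{obs:cone}, $Q$ misses $R_0$, and hence $K_3\cup K_4$. As $K_0\subset R_1\cap R_2$, the same observation shows that $Q$ has at most two points in each of $K_1,K_2$. If $Q$ misses one of these two blocks, then $|Q|\le(n-3)+2$. If it meets both, then $u_0\notin Q$ by (ii), and $|Q\cap K_1|=1$ by (i) with $j=1$. In this case $|Q|\le(n-4)+1+2$.
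\end{proof}

\subsection{Adding a point outside the pockets}\label{sec:outside}

Call a point $x\notin F$ \emph{admissible} if $F\cup\{x\}$ is in general position and $n$-gon-free.

\begin{lemma}\label{lem:rule}
Let $x$ be admissible. If $x\in S_j$, then $x\in S_{j+1}\cup\conv(K_j\cup K_{j+1})$. If $x\in T_j$, then $x\in S_{j+2}\cup\conv(K_j\cup K_{j+2})$.
\end{lemma}
\begin{proof}
Put $r=1$ in the first case and $r=2$ in the second. By \eqref{eq:pockets}, $x$ and $K_{j+r}$ lie in the same spike of $K_j$. If $x\notin S_{j+r}$, then $x$ is right of some chord $pq$ of $K_{j+r}$. So is $K_j$, since $K_j\subset R_{j+r}$. The $n$ points of $K_j\cup\{p,q,x\}$ are not in convex position, so $x\in\conv(K_j\cup\{p,q\})$ by Observation~\ref{obs:complete}(a).
\end{proof}

\begin{lemma}\label{lem:cover}
Every point $x$ of the plane lies, for some $j$, in $S_j$ or in $T_j\setminus\conv(K_j\cup K_{j+2})$.
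\end{lemma}
\begin{proof}
Call a bearing \emph{good} if it belongs to the open set $(9\dg,189\dg)\setminus\{\sigma,162\dg\}$. We first show that every $x$ has a good $j$-bearing for some $j$ with $y_j\ne x$.

If $x$ is not an interior point of the pentagon $y_0\dots y_4$, then for some $j$ it is left of $y_{j-1}y_j$ and not left of $y_jy_{j+1}$. Its $j$-bearing then lies in $(54\dg,126\dg]$.

If $x$ is an interior point, we may assume that it lies in the triangle $Oy_0y_1$. Then both its $0$-bearing and its $4$-bearing lie in $[126\dg,180\dg]$. If neither is good, both belong to $\{\sigma,162\dg\}$, so $x$ is within $O(\delta)$ of the crossing point of the diagonals $y_0y_2$ and $y_4y_1$. By symmetry, this crossing point is on the line $y_3O$. Hence the $3$-bearing of $x$ is $180\dg+O(\delta)$, which is good.

For small $\eta$, we can moreover choose $j$ so that $|x-y_j|\ge\eta$ and the $j$-bearing of $x$ differs by at least $\eta$ from every bearing that is not good. This follows from compactness when $|x|\le2$, and from the first case above when $|x|>2$. Now $x\in S_j\cup T_j$ by \eqref{eq:bearing}. Also $x\notin\conv(K_j\cup K_{j+2})$, because this set lies within distance $\varepsilon$ of the segment $y_jy_{j+2}$, whose $j$-bearing is $162\dg$.
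\end{proof}

\begin{proposition}\label{prop:outside}
Every admissible point lies in a pocket.
\end{proposition}
\begin{proof}
Let $x$ be admissible. By Lemmas~\ref{lem:rule} and~\ref{lem:cover}, $x$ belongs to some $S_j$. The set $\bigcap_jS_j$ is convex and invariant under $\rho$, so it is either empty or contains $O$. As $O\in T_0$, it is empty. Therefore $x\in S_j\setminus S_{j+1}$ for some $j$, say $j=0$. By Lemma~\ref{lem:rule}, $x$ lies within distance $\varepsilon$ of the segment $y_0y_1$.

Suppose that $x\notin\Pi_0\cup\Pi_1$. Let $c_i=\rho b_i\in K_1$ for $i=1,2,3$. In each of two cases we exhibit a closed polygonal line with $n$ vertices. Its edge directions are listed up to errors that vanish as $\varepsilon\to0$, and the edges between consecutive points $\rho^jb_i$ are listed only once.
\begin{itemize}
\item[(1)] If $x$ is left of $u_0c_2$, take $K_0,c_3,c_2,x$. The directions are
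\[
-18\dg-\delta,\quad9\dg,\quad126\dg,\quad261\dg,\quad306\dg,\quad306\dg .
\]
\item[(2)] If $x$ is right of $u_0c_2$, take $K_4\setminus\{u_4\},u_0,x,c_2,c_1$. The directions are
\[
-63\dg,\quad54\dg,\quad126\dg,\quad126\dg,\quad261\dg,\quad270\dg .
\]
\end{itemize}
In both cases the turn at $x$ is a left turn, by the assumption of the case. All other turns are left turns, and the total turning is $360\dg$. So $F\cup\{x\}$ contains a convex $n$-gon, a contradiction.
\end{proof}

\subsection{Adding points inside the pockets}\label{sec:inside}

\begin{proposition}\label{prop:inside}
If $P\supset F$ is $n$-gon-free, then $P\cap\Pi_j$ is in convex position for every $j$.
\end{proposition}
\begin{proof}
It suffices to consider $Q=P\cap\Pi_0$. Let $U=[17\dg,55\dg]$, and call a segment \emph{steep} if its direction lies in $U$ or in $U+180\dg$. No chord of $K_0$ is steep.

We claim that if $w\in Q$ is not a vertex of $\conv Q$, then $ws$ is steep for every $s\in Q\setminus\{w\}$. The ray from $s$ through $w$ leaves $\conv Q$ through an edge, so $w$ lies inside a triangle spanned by $s$ and two other points of $Q$. The rays from $w$ through the vertices of this triangle cut the plane into three convex angles. By \eqref{eq:pockets} we have $Q\subset T_3\cap S_4$. Hence, by Observation~\ref{obs:complete}(b), neither $K_3$ nor $K_4$ lies inside one of these angles.

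From $w$, the points of $K_3$ are seen in directions from $[197\dg,199\dg]$, and those of $K_4$ in directions from $[233\dg,235\dg]$. So each of these two intervals contains the direction of one of the three rays. The third ray is opposite to a ray lying between these two, so its direction is in $U$. This proves the claim.

In particular, all points of $K_0$ are vertices of $\conv Q$. Suppose that some $w\in Q$ is not a vertex. The directions of the segments $sw$, $s\in K_0$, are either all in $U$ or all in $U+180\dg$, since otherwise some chord of $K_0$ would be steep.

If they are all in $U+180\dg$, then $w\in R_0$. By Observation~\ref{obs:cone}, $b_1$ lies inside the triangle $u_0b_2w$, although it is a vertex of $\conv Q$.

If they are all in $U$, consider the closed polygonal line $K_0,w,\rho b_2,\rho b_1$. Up to errors of at most $1\dg$, its edge directions are
\[
-18\dg-\delta,\quad9\dg,\quad\text{a direction in }U,\quad126\dg,\quad261\dg,\quad306\dg .
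\]
It is therefore a convex $n$-gon in $P$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The frame has $5(n-3)$ points and is $n$-gon-free by Proposition~\ref{prop:free}. Let $P\supset F$ be $n$-gon-free. Every point of $P\setminus F$ is admissible, so $P$ lies in the union of the pockets by Proposition~\ref{prop:outside}. By Proposition~\ref{prop:inside}, each pocket contains at most $n-1$ points of $P$. Thus $|P|\le5n-5$, and a largest such $P$ is saturated.
\end{proof}

\section{The lower bound}\label{sec:lower}

We now turn to Theorem~\ref{thm:lower}. A saturated set $P$ contains a chain of almost $n$ points for every half-circle of directions. If $|P|$ is well below $3n$, these chains overlap heavily, and we splice their common parts into convex polygons that are too large. Section~\ref{sec:tools} prepares the splicing, Section~\ref{sec:five} finds five chains with a special intersection pattern, and Section~\ref{sec:four} rules this pattern out. Angles are now in radians, and all chains lie in the saturated set $P$.

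\subsection{Some observations}\label{sec:tools}

A \emph{window} is an interval $W(\theta)=(\theta,\theta+\pi)$.

\begin{observation}\label{obs:window}
For every $\theta$, there is a $W(\theta)$-chain of $n-2$ points.
\end{observation}
\begin{proof}
Choose $\theta'<\theta$ so that no segment spanned by $P$ has its direction in $[\theta',\theta)$. Add a point $x$ in general position, very far away in a direction close to $\theta'+\pi$. We obtain a counterclockwise convex polygon $x,p_1,\dots,p_{n-1}$. The directions of $xp_1$ and $p_{n-1}x$ are arbitrarily close to $\theta'$ and $\theta'+\pi$. So the directions of the other edges increase within $[\theta,\theta'+\pi)$, and $p_2,\dots,p_{n-1}$ is as required.
\end{proof}

For chains $X,Y$ with at least two points each, write $X\to Y$ if the last two points of $X$, followed by the first two points of $Y$, form a chain. If these four points appear in this order on a chain $C$, we say that $X\to Y$ \emph{along $C$}.

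\begin{observation}\label{obs:glue}
Let $X_1\to X_2\to\dots\to X_k$. Suppose that the edge directions of $X_1,\dots,X_k$, read in this order, increase within an open interval $J$ of length at most $2\pi$. If $J$ has length at most $\pi$, or if $X_k\to X_1$, then $\sum_i|X_i|<n$.
\end{observation}
\begin{proof}
Concatenate the chains. Every turn is a left turn, and the direction of each connecting edge lies between the directions of its two neighbors. In the first case we get a $J$-chain. In the second case we get a closed polygonal line with total turning $2\pi$. Either way, we have $\sum_i|X_i|$ distinct points of $P$ in convex position.
\end{proof}

Suppose from now on that Theorem~\ref{thm:lower} is false. Then there is a sequence of saturated sets $P$, with $n\to\infty$, for which $(3n-|P|)/\sqrt n\to\infty$. A set is \emph{small} if its size is $O(\sqrt n)$, and \emph{large} if its size divided by $\sqrt n$ tends to infinity. We apply these words to boundedly many sets for each $n$, so by passing to subsequences we may assume that each of them is small or large. A chain is \emph{long} if it has $n-O(\sqrt n)$ points.

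The \emph{excess} of chains $C_1,\dots,C_k$ is
\[
\exc(C_1,\dots,C_k)=\sum_i|C_i|-\Bigl|\bigcup_iC_i\Bigr|=\sum_i\bigl|C_i\cap(C_1\cup\dots\cup C_{i-1})\bigr| .
\]
Our assumption on $|P|$ has the following consequence for each fixed $k$:
\begin{equation}\label{eq:exc}
\text{no $k$ long chains have excess at most }(k-3)n+O(\sqrt n).
\end{equation}
In particular, no three long chains have pairwise small intersections.

We use three operations. To \emph{discard} a point means to delete it from all chains under consideration.

\medskip\noindent\textbf{Sorting.} Suppose that boundedly many chains are given, each with its interval of directions. The ends of these intervals and their antipodes cut the circle into open \emph{sectors}. Discard the last point of each chain, and every point whose outgoing edge in some chain has the direction of a cut. Label the other points of each chain by the sector of their outgoing edge. The points of one chain with label $J$ form a $J$-chain. So by Observation~\ref{obs:two} only $O(1)$ points receive different labels from different chains, and we discard them too.

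We say that a point \emph{belongs to} an interval that contains its label. After sorting, each chain passes through its sectors in order, its points belonging to an interval $J$ form a $J$-chain, and any two chains order their common points in the same way. Common points of two chains belong to the intersection of their intervals. In the applications of Observation~\ref{obs:glue}, the condition on directions is read off from these intervals.

\medskip\noindent\textbf{Trimming.} Suppose that a chain $Z$ has at least ten points, and that its first four points are covered by three other chains. After removing at most two points from $Z$, its first two points lie on the same one of these chains. The same can be done at the other end of $Z$.

\medskip\noindent\textbf{Choosing a tight pair.} Let $N$ be a large set of common points of two chains, all belonging to one sector. By the pigeonhole principle, among the last $\lceil\sqrt n\rceil$ points of $N$ there are two consecutive ones, $p$ and $q$, such that each of the two chains has $O(\sqrt n)$ points between them. We call $p,q$ a \emph{tight pair at the end of $N$}.

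\subsection{Five long chains}\label{sec:five}

\begin{lemma}\label{lem:five}
After a rotation of the plane, there are $\alpha\in(0,\pi)$ and long chains $A,B,D',D''$, with respective windows $W(\alpha-\pi),W(\alpha),W(0),W(0)$, such that $B\cap D'$ and $A\cap D''$ are small.
\end{lemma}
\begin{proof}
All chains chosen in this proof have $n-2$ points. Fix $\theta$, a $W(\theta)$-chain $A$ and a $W(\theta+\pi)$-chain $B$. Let $\theta<\varphi<\theta+\pi$, let $D$ be a $W(\varphi)$-chain, and let $E$ be a $W(\varphi+\pi)$-chain. If each of $A\cap D$, $D\cap B$, $B\cap E$, $E\cap A$ has at least $\sqrt n$ points, then after sorting these sets belong to four consecutive sectors, and
\[
A\cap D\to D\cap B\to B\cap E\to E\cap A\to A\cap D
\]
along $D,B,E,A$. Observation~\ref{obs:glue} gives $\exc(A,B,D,E)\le n+O(1)$, and so $|P|\ge3n-O(1)$ with an absolute constant. This is false for large $n$. Hence one of the four intersections has fewer than $\sqrt n$ points.

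Let $\Phi_1$ be the set of $\varphi\in[\theta,\theta+\pi]$ for which some $W(\varphi)$-chain has fewer than $\sqrt n$ points in $B$, or some $W(\varphi+\pi)$-chain has fewer than $\sqrt n$ points in $A$. Define $\Phi_2$ in the same way, with $A$ and $B$ interchanged. Both sets are relatively open, since windows are open. We have $\theta\in\Phi_1$, as witnessed by $A$, and $\theta+\pi\in\Phi_2$, as witnessed by $B$. By the previous paragraph and Observation~\ref{obs:window}, the two sets cover $[\theta,\theta+\pi]$. So they have a common point $\varphi\in(\theta,\theta+\pi)$.

Take a witness for each of the two memberships. If the witnesses have opposite windows, then together with one of $A,B$ they form three long chains with pairwise small intersections, contrary to \eqref{eq:exc}. So they have the same window. Rotate this window to $W(0)$, and interchange the names $A,B$ if necessary.
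\end{proof}

Fix also a long $W(\pi)$-chain $E$. The configuration has a \emph{symmetry}: reflecting the plane in the horizontal axis and reversing all chains replaces each direction $\theta$ by $\pi-\theta$. This interchanges the roles of $A$ and $B$, and those of $D'$ and $D''$.

Next we arrange that $D'$ and $D''$ coincide at their ends and are disjoint in between. Concatenation is written as juxtaposition.

\begin{lemma}\label{lem:normal}
The five long chains can be chosen so that, for some $0\le\beta<\alpha<\gamma\le\pi$, the following hold.
\begin{itemize}
\item[(a)] $D'=GM'H$ and $D''=GM''H$, where $G$ is a $(0,\beta)$-chain, $H$ is a $(\gamma,\pi)$-chain, and $M',M''$ are disjoint $(\beta,\gamma)$-chains. The chain $G$ is empty if $\beta=0$, and $H$ is empty if $\gamma=\pi$.
\item[(b)] $B\cap D'=A\cap D''=\emptyset$, and $B\cap E$ and $A\cap E$ are large.
\item[(c)] $X=A\cap D'$ is a large $(\beta,\alpha)$-chain contained in $M'$, and $Y=B\cap D''$ is a large $(\alpha,\gamma)$-chain contained in $M''$.
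\end{itemize}
\end{lemma}
\begin{proof}
Discard $B\cap D'$ and $A\cap D''$, and sort. The sets $X$, $Y$, $B\cap E$, $A\cap E$ belong to the sectors $(0,\alpha)$, $(\alpha,\pi)$, $(\pi,\alpha+\pi)$, $(\alpha+\pi,2\pi)$, respectively. They are large, by \eqref{eq:exc} applied to the triples $(A,B,D')$, $(A,B,D'')$, $(B,E,D')$, $(A,E,D'')$. Let $I=D'\cap D''$, and let $I_-$ and $I_+$ be its parts belonging to $(0,\alpha)$ and $(\alpha,\pi)$.

Suppose that a pair $X_0\subset X$ precedes a pair $I_0\subset I_-$ on $D'$. Then
\[
X_0\to I_0\to Y\to B\cap E\to A\cap E\to X_0
\]
along $D',D'',B,E,A$, so $|Y|+|B\cap E|+|A\cap E|<n$. Also $|X|+|I|<n$, since $X$ and $I$ are disjoint subsets of $D'$. These five sizes add up to $\exc(A,B,D',D'',E)$, contrary to \eqref{eq:exc}. So after discarding the first point of $X$ and the last point of $I_-$, all of $I_-$ precedes all of $X$. By symmetry, we may assume that all of $Y$ precedes all of $I_+$.

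If $I_-$ is small, discard it, and put $G=\emptyset$ and $\beta=0$. Otherwise, choose a tight pair $p,q$ at the end of $I_-$. Let $D'_1,D''_1$ be the parts of $D',D''$ before $p$, and let $D'_2,D''_2$ be their parts after $q$. Both $D''_1pqD'_2$ and $D'_1pqD''_2$ are $W(0)$-chains. Their sizes add up to $2n-O(\sqrt n)$ and each is below $n$, so both are long. Put $G=D''_1pq$, replace $D'$ by $GD'_2$ and $D''$ by $GD''_2$, and discard the $O(\sqrt n)$ points of $I_-$ after $q$. Take $\beta$ slightly larger than the direction of $pq$.

The chain $G$ misses $A$, as it is part of $D''$. It misses $B$, as it belongs to $(0,\alpha)$. The sets $X$ and $Y$ come after $q$, so they are unchanged. The symmetric operation at $I_+$ produces $H$ and $\gamma$, and leaves $G,X,Y$ unchanged.
\end{proof}

\subsection{Four more chains}\label{sec:four}

For $\tau\in\{\beta,\gamma\}$, choose a long $W(\tau-\pi)$-chain $A_\tau$ and a long $W(\tau)$-chain $B_\tau$. Sort them together with all the chains of Lemma~\ref{lem:normal}, and put $M=M'\cup M''$. The symmetry interchanges $G$ with $H$, $A_\beta$ with $B_\gamma$, and $B_\beta$ with $A_\gamma$.

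For $C\in\{B_\beta,A_\gamma\}$ we have
\begin{equation}\label{eq:middle}
|G|+|C\cap M|+|H|\le n+O(1).
\end{equation}
This is clear if $|C\cap M|<10$, since $G\cup H\subset D'$. Otherwise, after trimming both ends of $C\cap M$, we have $G\to C\cap M\to H$, where each link is along $D'$ or along $D''$. Now apply Observation~\ref{obs:glue} with $J=W(0)$, omitting $G$ or $H$ if it has fewer than two points.

\begin{lemma}\label{lem:a}
The sets $A_\beta\cap G$ and $B_\gamma\cap H$ are small.
\end{lemma}
\begin{proof}
By symmetry, it suffices to treat $A_\beta\cap G$, which equals $A_\beta\cap(D'\cup D'')$. Suppose that it is large.

The set $Z_0=A_\beta\cap(A\cup G)$ belongs to $(\alpha-\pi,\beta)$. After trimming, $Z_0\to X$ along $A$ or along $D'$. So $|Z_0|+|X|\le n+O(1)$, by Observation~\ref{obs:glue} with $J=W(\alpha-\pi)$. Since
\[
\exc(A,B,D',A_\beta)=|X|+|Z_0|+|A_\beta\cap B|,
\]
the set $A_\beta\cap B$ is large by \eqref{eq:exc}. It belongs to $(\beta-\pi,\alpha-\pi)$, so it is an initial part of the chain $Z=A_\beta\cap(A\cup B\cup G)$.

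Choose a tight pair $p,q$ at the end of $A_\beta\cap G$, for the chains $A_\beta$ and $G$. Let $Z_1$ and $G_1$ be the parts of $Z$ and $G$ before $p$. Let $G_2$ be the part of $G$ after $q$, and let $Z_2$ consist of the points of $A_\beta\cap A$ that follow $q$ on $A_\beta$. Then
\[
|Z|\le|Z_1|+|Z_2|+O(\sqrt n),\qquad|G|\le|G_1|+|G_2|+O(\sqrt n).
\]
We have $Z_1pq\to G_2Y\to Z_1pq$ along $D''$ and $B$, with directions in $(\beta-\pi,\gamma)$. We also have $G_1pq\to Z_2\to XH$ along $A_\beta$ and $A$, with directions in $W(0)$. (If $|Z_2|<2$, we use the chain $G_1pqXH\subset D'$ instead.) Two applications of Observation~\ref{obs:glue} give
\[
\exc(A,B,D',D'',A_\beta)=|X|+|Y|+|G|+|H|+|Z|\le2n+O(\sqrt n),
\]
contrary to \eqref{eq:exc}.
\end{proof}

\begin{lemma}\label{lem:b}
The sets $B_\beta\cap H$ and $A_\gamma\cap G$ are large.
\end{lemma}
\begin{proof}
By \eqref{eq:middle} and Lemma~\ref{lem:a},
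\begin{align*}
\exc(D',D'',B_\beta,A_\beta)&=|G|+|H|+|B_\beta\cap M|+|B_\beta\cap H|+|A_\beta\cap G|\\
&\le n+|B_\beta\cap H|+O(\sqrt n).
\end{align*}
So $B_\beta\cap H$ is large by \eqref{eq:exc}. The other statement is symmetric.
\end{proof}

\begin{lemma}\label{lem:c}
The sets $A_\gamma\cap E$ and $B_\beta\cap E$ are small.
\end{lemma}
\begin{proof}
Suppose that $A_\gamma\cap E$ is large; the other case is symmetric. The chain $Z=B\cap(D''\cup A_\gamma\cup E)$ begins with a large part which contains $Y$ and is covered by $D''$ and $A_\gamma$. It ends with the large part $B\cap E$. After trimming its beginning, we have
\[
A_\gamma\cap E\to A_\gamma\cap G\to Z\to A_\gamma\cap E .
\]
The first link is along $A_\gamma$, the second along $D''$ or $A_\gamma$, and the third along $E$. The three sets belong to $(\gamma-\pi,0)$, $(0,\beta)$ and $(\alpha,\alpha+\pi)$. As $\alpha<\gamma$, Observation~\ref{obs:glue} applies, and with \eqref{eq:middle} it gives
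\begin{align*}
\exc(D',D'',A_\gamma,E,B)&=\bigl(|G|+|H|+|A_\gamma\cap M|\bigr)+\bigl(|A_\gamma\cap G|+|A_\gamma\cap E|+|Z|\bigr)\\
&\le2n+O(1),
\end{align*}
contrary to \eqref{eq:exc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The set $Z=B_\beta\cap(M\cup A_\gamma)$ belongs to $(\beta,\gamma)$. We claim that
\[
|A_\gamma\cap G|+|Z|+|B_\beta\cap H|\le n+O(1).
\]
If $|Z|<10$, this holds because $G\cup H\subset D'$. Otherwise, trim the beginning of $Z$. By Lemma~\ref{lem:b}, we then have $A_\gamma\cap G\to Z$ along one of $D',D'',A_\gamma$, and $Z\to B_\beta\cap H$ along $B_\beta$. The claim follows from Observation~\ref{obs:glue} with $J=W(0)$.

By Lemma~\ref{lem:c}, $E$ has a small intersection with each of $D',D'',A_\gamma,B_\beta$. Using \eqref{eq:middle} once more, we obtain
\begin{align*}
\exc(D',D'',A_\gamma,B_\beta,E)
&=\bigl(|G|+|H|+|A_\gamma\cap M|\bigr)+\bigl(|A_\gamma\cap G|+|Z|+|B_\beta\cap H|\bigr)+O(\sqrt n)\\
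&\le2n+O(\sqrt n).
\end{align*}
This contradicts \eqref{eq:exc}, and the theorem follows.
\end{proof}

\end{document}
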